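# Arboreal Decompositions and the Complexity of Directed Tree-Width

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the problem of computing directed tree-width, as defined by Johnson, Robertson, Seymour, and Thomas in 2001. For digraphs of bounded width, their polynomial-time algorithm finds a decomposition whose width is about three times the optimum. Whether the optimum itself can be found, as it can for undirected graphs, has remained open.

We show that it cannot, unless P = NP, and that the best possible factor is two. For every fixed $k\geq 4$ it is NP-complete to decide whether a digraph has directed tree-width at most $k$. It is even NP-hard to distinguish width at most $k$ from width at least $2k-3$. Conversely, for every fixed $k$ we give a polynomial-time algorithm that finds a decomposition of width at most $2k+1$ whenever one of width $k$ exists.

The lower bounds come from non-monotonicity in graph searching. We construct digraphs on which a small team of cops must cross the same ground so often that no decomposition is large enough to record their moves.

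## 1 Introduction

Algorithms for graphs of small tree-width usually begin by computing a tree-decomposition. This step is well understood. The problem is NP-complete in general, but for every fixed $k$ a decomposition of width $k$, if there is one, can be found in polynomial time [2] and even in linear time [4]. Tree-width also has an exact description by a Cops and Robber game [14].

Directed tree-width was introduced by Reed [13] and by Johnson, Robertson, Seymour, and Thomas [7], and it is the measure behind the directed grid theorem [10]. Here the corresponding results are approximate. It is shown in [7] that directed tree-width lies, up to additive constants, between the number of cops needed in a certain game and three times that number. For fixed width, the proof gives a polynomial-time algorithm with asymptotic ratio three. Campos, Lopes, Maia, and Sau [6] turned it into a fixed-parameter algorithm with the same ratio.

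When the width is part of the input, hardness is inherited from undirected graphs, where Bonnet [5] has recently ruled out every constant ratio. This says nothing about fixed width, which is the case that the applications need. To our knowledge, neither a ratio below three nor any hardness result was known for it. In this paper we show that the exact problem is NP-complete for every fixed $k\geq4$, and we determine the best width attainable in polynomial time up to an additive constant. Width $2k+1$ is attainable (Theorem 3.6), and width $2k-4$ is not unless P = NP (Theorem 4.1).

**Non-monotonicity.** Adler [1] showed that the game of [7] is not robber-monotone, that it does not describe directed tree-width exactly, and that butterfly contractions can increase the width. Kaiser, Kreutzer, Rabinovich, and Siebertz [8] showed that forbidding the cops to revisit vertices can be arbitrarily expensive in this game.

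Our construction resembles those by which Kreutzer and Ordyniak [12] proved that the games for DAG-width and Kelly-width are non-monotone. They assemble digraphs from blocks, mostly cliques, whose sizes grow with a parameter $p$, and they join some of the blocks in one direction only. The cops win cheaply by giving up a block and returning to it later, and any other plan costs a constant factor more. We use similar blocks to force *many* returns, each over a long distance. A decomposition spends a vertex of the digraph on each of its nodes, so it runs out of vertices. We then supply spare vertices in an acyclic part of the digraph, where sharing them out is NP-hard.

**Definitions of directed tree-width.** Several definitions are in use, which agree up to constant factors. Kim, Hatzel, and Kreutzer [11] compare them and, building on Adler's examples, study the effect of allowing empty parts. We use the original definition of [7], as does [6], in which parts are non-empty. This condition is essential for our hardness result: we also show that without it the exact problem is polynomial for every fixed $k$. We make no claim about the variants in which guards need only meet closed walks.

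**Organisation.** Section 2 fixes notation. In Section 3 we define the decompositions and the game, construct the examples, and give the approximation algorithm. Section 4 contains the hardness results, and Section 5 lists some remaining questions.

## 2 Preliminaries

Digraphs are finite and have no loops or parallel edges. An *undirected edge* is a pair of opposite edges, and a *clique* is a set of vertices that are pairwise joined by undirected edges. For $X\subseteq V(D)$ we write $D\setminus X$ for the digraph obtained by deleting $X$. A *component* is the vertex set of a strong component. Walks, paths and cycles in digraphs are directed.

The vertices of a rooted tree are called *nodes*, and the root is at the top. Two nodes are *incomparable* if neither lies on the path from the root to the other.

## 3 Decompositions and games

A set $S\subseteq V(D)$ is *$X$-normal* if $S\cap X=\emptyset$ and every walk in $D\setminus X$ with both ends in $S$ stays in $S$.

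**Definition 3.1.** A *relaxed decomposition* of $D$ is a rooted tree with a *part* $W_t\subseteq V(D)$ and a *guard* $X_t\subseteq V(D)$ for every node $t$, such that

1. the parts are pairwise disjoint and their union is $V(D)$,
2. the guard of the root is empty, and
3. for every $t$, the *territory* $S_t$, which is the union of the parts at and below $t$, is $X_t$-normal.

The *bag* $\Gamma_t$ is the union of $W_t$, $X_t$ and the guards of the children of $t$. The *width* is $\max_t|\Gamma_t|-1$. The decomposition is *arboreal* if no part is empty.

The *directed tree-width* $\mathrm{dtw}(D)$ is the least width of an arboreal decomposition [7]. We write $\mathrm{rdtw}(D)$ for the least width of a relaxed decomposition. Incomparable nodes have disjoint territories, and the following facts are immediate.

- **(N1)** A strongly connected set that avoids $X_t$ and meets $S_t$ is contained in $S_t$.
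- **(N2)** A vertex joined to $S_t$ by an undirected edge lies in $S_t\cup X_t$.
- **(N3)** If $W_t\neq\emptyset$, then $|X_t|<|\Gamma_t|$.

In the game of [7] the robber is visible. When the cops move from a set $X$ to a set $X'$, he may move within his component of $D\setminus(X\cap X')$, and he is caught if he ends in $X'$. Let $\mathrm{cw}(D)$ be the least number of cops that can catch him.

Given a relaxed decomposition, the cops can start on the bag of the root and always move to the bag of the child whose territory contains the robber. By (N1) he stays in that territory, so he is caught at a leaf at the latest. Hence
$$\mathrm{cw}(D)-1\leq\mathrm{rdtw}(D)\leq\mathrm{dtw}(D).$$
We now show that the worst ratio in the second inequality is asymptotically two.

### 3.1 A Gap of Factor Two

**Theorem 3.2.** *For all $p\geq2$, some digraph $D_p$ satisfies $\mathrm{cw}(D_p)\leq p+3$, $\mathrm{rdtw}(D_p)\leq p+2$ and $\mathrm{dtw}(D_p)\geq 2p+1$.*

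We give the construction in the generality needed for Section 4.

**Definition 3.3.** Let $p\geq2$ and $m,q\geq1$, and put $N=4p^2+12p+1$. The digraph $H=H(p,m,q)$ consists of a frame and $mq$ gadgets.

The *frame* is made of disjoint cliques of size $p$, called *layers*, each with its vertices numbered $1,\dots,p$. There is a central layer $L$, and for each $i\leq m$ there is a *leg* with layers $L_{i,1},\dots,L_{i,N}$. In consecutive members of the sequence $L_{i,1},\dots,L_{i,N},L$, vertices with the same number are joined by an undirected edge. We write $\Phi$ for the vertex set of the frame.

Each leg $i$ has $q$ *gadgets*. A gadget consists of a vertex $u$ and sets $A=\{a_0,\dots,a_p\}$ and $B=\{b_0,\dots,b_p\}$, with the following edges.

- $A\cup\{u\}$ and $B\cup\{u\}$ are cliques.
- For $1\leq r\leq p$ there is an edge from $a_r$ to vertex $r$ of $L_{i,1}$, and an edge from vertex $r$ of $L_{i,N}$ to $b_r$.
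- There are all edges from $B\cup\{a_0\}$ to $L_{i,1}$, and all edges from $L_{i,N}$ to $A\cup\{b_0\}$.

When the leg is understood, we write $u_j,A_j,B_j$ for the pieces of its $j$-th gadget. For $j<q$ we join $u_j$ and $u_{j+1}$ by an undirected edge. Let $Q_i$ be the set of all gadget vertices of leg $i$, so $|Q_i|=q(2p+3)$.

Any one layer of leg $i$ guards $Q_i$. To search $A_j$ cheaply, however, the cops must stand on $L_{i,1}$, and to search $B_j$ cheaply they must stand on $L_{i,N}$. They therefore walk along the whole leg for every gadget.

**Lemma 3.4.** *$H$ has a relaxed decomposition of width at most $p+2$ with $m$ downward paths, called spines, that start at distinct children of the root and satisfy the following.*

1. *All nodes with empty parts lie on the spines, and their bags have size at most $p+2$. Each spine has exactly $\tau=(2q-1)p(N-1)$ of them.*
2. *If $t$ is on a spine, then every walk in $H\setminus X_t$ from $S_t$ to a gadget vertex stays in $S_t$.*

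*Proof.* The root has part $L$. We describe the spine for leg $i$.

Put $\ell=p(N-1)$. Start with $Y_0=L_{i,1}$ and repeatedly replace one vertex by its neighbour in the next layer, completing each layer before beginning another. This gives sets $Y_0,\dots,Y_{\ell+p}$ of size $p$, with $Y_\ell=L_{i,N}$ and $Y_{\ell+p}=L$. Let
$$R_x=(Y_0\cup\dots\cup Y_x)\setminus Y_x.$$
All frame neighbours of $R_x$ lie in $R_x\cup Y_x$. For $x\leq\ell$ the set $R_x$ avoids $L_{i,N}$, so no walk in $H\setminus Y_x$ can leave it.

The spine begins with one node for each $x=\ell+p,\dots,1$. This node has guard $Y_x$, part $Y_{x-1}\setminus Y_x$ and territory $R_x\cup Q_i$. Every edge leaving this territory ends in the guard. For $j=1,\dots,q$ the spine then continues as follows.

a) One node has part $\{u_j\}$ and guard $Y_0\cup\{u_{j-1}\}$, where $u_0$ is omitted. Its territory consists of gadgets $j,\dots,q$. It has a side branch with territory $A_j$.

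b) Next come $\ell$ nodes with empty parts and guards $Y_x\cup\{u_j\}$, for $x=0,\dots,\ell-1$. Their territory consists of $B_j$ and gadgets $j+1,\dots,q$. The last of them has a side branch with territory $B_j$.

c) If $j<q$, there follow $\ell$ nodes with empty parts and guards $Y_x\cup\{u_j\}$, for $x=\ell,\dots,1$. Their territory consists of gadgets $j+1,\dots,q$.

A walk that avoids the guard and leaves one of these territories enters the corresponding set $R_x$ and stays there. This proves normality and statement 2.

The side branch for $A_j$ is a path with parts $\{a_0\},\dots,\{a_p\}$. Its first guard is $L_{i,1}\cup\{u_j\}$. For $r\geq1$, the guard at the part $\{a_r\}$ consists of $u_j,a_0,\dots,a_{r-1}$ and vertices $r,\dots,p$ of $L_{i,1}$. Every edge leaving one of these territories ends in its guard. The branch for $B_j$ is defined in the same way from $b_0,\dots,b_p$ and $L_{i,N}$. There, every edge entering a territory starts in its guard.

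Bags on the spines have size at most $p+2$, and bags on the side branches have size at most $p+3$. Each spine has $(2q-1)\ell=\tau$ empty parts. □

The next lemma is the main step. It says that, up to width $2p$, every leg needs vertices from outside $H$, and needs them in territories that contain nothing of the other legs.

**Lemma 3.5.** *Let $q\geq2(2p+1)(2|\Phi|+1)$ and let $D$ contain $H$ as a subgraph. Consider a relaxed decomposition of $D$ of width at most $2p$ in which only the root may have an empty part. Then for every $i\leq m$ there are at least $q$ non-root nodes $s$ with*
$$\emptyset\neq S_s\cap V(H)\subseteq Q_i\qquad\text{and}\qquad W_s\cap V(H)=\emptyset.$$

*Proof.* Bags have size at most $2p+1$, and by (N3) guards have size at most $2p$. Fix a leg $i$ and one of its gadgets $u,A,B$. Put $M_0=A$, $M_{N+1}=B$, and $M_h=L_{i,h}$ for $1\leq h\leq N$.

For $0\leq h\leq N$, say that a set *blocks* $h$ if it contains an end of every edge of $H$ from $M_h$ to $M_{h+1}$. Among these edges are $p$ disjoint ones that avoid $a_0$ and $b_0$. So a set that blocks $h$ has at least $p$ vertices in $M_h\cup M_{h+1}$. If it has exactly $p$ there, then they all lie in $\Phi$. For $h=0$ and $h=N$ this is forced by the edges at $a_0$ and $b_0$.

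**a) A path in the tree.** Choose a node $t^*$ whose territory meets both $A$ and $B$, while no child has this property. At or below $t^*$, choose a node $t_A$ whose territory meets $A$, while no child's territory does. By (N2), $A\subseteq\Gamma_{t_A}$. Choose $t_B$ likewise. As $|A\cup B|=2p+2$, we have $t_A\neq t_B$.

Let $\Pi$ be the path in the tree between $t_A$ and $t_B$. Its top node is $t^*$. For every other node $s$ of $\Pi$, the territory $S_s$ meets exactly one of $A$ and $B$.

We give each such $s$, and the edge to its parent, a *label* that is blocked by $X_s$. If $A\subseteq X_s$ the label is $0$, and if $B\subseteq X_s$ it is $N$. Otherwise (N1) shows that $A\setminus X_s$ and $B\setminus X_s$ lie in different components of $D\setminus X_s$. In this case $u\in X_s$. Moreover $X_s$ blocks some $h$, which we take as the label. Indeed, if it blocked none, then, since each $M_h$ is a clique, $H\setminus X_s$ would contain a walk from $A$ through $M_1,\dots,M_N$ to $B$. The portion from $M_1$ to $M_N$ would also extend to a walk from $B$ to $A$, a contradiction.

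In particular, every bag on $\Pi$ meets the gadget. Choosing one such path for each gadget of leg $i$, we see that each node lies on at most $2p+1$ of these $q$ paths.

**b) Discarding some paths.** For a non-empty set $U$ of vertices, let $t(U)$ be the lowest node whose territory contains $U$. Call the following nodes *special*: the root, the node $t(\{u_1,\dots,u_q\})$, and all $t(U)$ with $\emptyset\neq U\subseteq\Phi$.

The nodes of the last kind are the lowest common ancestors of subsets of a set of at most $|\Phi|$ nodes, so there are at most $2|\Phi|-1$ of them. Hence there are at most $2|\Phi|+1$ special nodes, and at least $q/2$ of our paths contain none. From now on let $\Pi$ be such a path.

If $t$ is not special, then $S_t\cap\Phi$ is empty or lies in the territory of a single child. Thus the parts on $\Pi$ avoid $\Phi$. Moreover, for every $s$ on $\Pi$, the set $S_s\cap\Phi$ is either empty or equal to $\Phi^*=S_{t^*}\cap\Phi$.

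**c) Every $h$ with $1\leq h\leq N-1$ is a label on $\Pi$.** List the labels of the edges from $t_A$ to $t_B$, and add $0$ at the beginning and $N$ at the end. It suffices to show that consecutive entries differ by at most one.

Two consecutive entries $h,h'$ are both blocked by the bag of the node $t$ between them. Suppose $|h-h'|\geq2$. Each entry comes from a subset of $\Gamma_t$ that contains $A$ (entry $0$), contains $B$ (entry $N$), or contains $u$. Since $A\cup B\not\subseteq\Gamma_t$, we get $u\in\Gamma_t$.

The sets $M_h\cup M_{h+1}$ and $M_{h'}\cup M_{h'+1}$ are disjoint, so $\Gamma_t$ consists of $u$ and exactly $p$ vertices from each. Therefore $\Gamma_t\subseteq\Phi\cup\{u\}$. As $W_t$ is non-empty and avoids $\Phi$, we have $W_t=\{u\}$ and $X_t\subseteq\Phi$. By (N1), $S_t$ contains $u_1,\dots,u_q$. Hence $t=t(\{u_1,\dots,u_q\})$, contrary to the choice of $\Pi$.

**d) At most $4p$ of these labels occur at nodes whose territory meets $\Phi$.** Let $\partial$ be the set of vertices in $\Phi\setminus\Phi^*$ that have a frame neighbour in $\Phi^*$. Suppose $s$ has label $h$, where $1\leq h\leq N-1$, and $S_s$ meets $\Phi$. Then $S_s\cap\Phi=\Phi^*$, so (N2) gives $\partial\subseteq X_s$ and $|\partial|\leq2p$.

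We claim that $\partial$ meets $M=M_h\cup M_{h+1}$. Suppose not. The set $M$ is connected in the frame and contains a vertex of $X_s$, which is outside $\Phi^*$. So $M$ avoids $\Phi^*$. Take a layer that meets $\Phi^*$. It is contained in $\Phi^*\cup\partial$, and the frame has $p$ disjoint paths from it to $M_h$. Each of them meets $\partial$. Now $X_s$ contains $p$ vertices of $\partial$, another $p$ vertices of $M$, and $u$. This contradicts $|X_s|\leq2p$ and proves the claim.

A vertex of $\partial$ lies in $M_h\cup M_{h+1}$ for at most two values of $h$, and d) follows.

**e) Excluding the other legs.** By c) and d), the path $\Pi$ has at least $N-1-4p=2p(2p+4)$ nodes $s$ with the following properties: $S_s$ meets $Q_i$ and avoids $\Phi$, and $X_s$ contains $u$ and $p$ frame vertices of leg $i$. Such a guard has at most $p-1$ further vertices.

Suppose that $S_s$ meets a clique $A'\cup\{u'\}$ of a gadget of another leg $i'$. For $1\leq r\leq p$ there is a cycle formed by $a'_r$ and the vertices numbered $r$ in leg $i'$. These $p$ cycles are disjoint, so one of them avoids $X_s$. By (N2) and (N1) it lies in $S_s$, although $S_s$ avoids $\Phi$. The same argument applies to $B'\cup\{u'\}$. Hence $S_s\cap V(H)\subseteq Q_i$.

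**f) Counting.** The guard of a node found in e) contains at most $p$ of the vertices $u_1,\dots,u_q$, so the node is found for at most $p$ gadgets. We obtain at least
$$\frac q2\cdot\frac{2p(2p+4)}{p}=|Q_i|+q$$
distinct nodes. Their parts are disjoint, so at least $q$ of these parts avoid $Q_i$, and hence avoid $V(H)$. □

*Proof of Theorem 3.2.* Let $D_p=H(p,1,q)$ with $q$ as in Lemma 3.5. Such a $q$ exists because $|\Phi|$ does not depend on $q$. Lemma 3.4 gives the two upper bounds. By Lemma 3.5, an arboreal decomposition of $D_p$ of width at most $2p$ would have a part that avoids $V(D_p)$, which is impossible. □

### 3.2 A Matching Algorithm

**Theorem 3.6.** *Given an $n$-vertex digraph $D$ and $k\geq1$, one can decide in time $2^{O(k^2)}n^{O(k)}$ whether $\mathrm{rdtw}(D)\leq k$ and, if so, construct an arboreal decomposition of $D$ of width at most $2k+1$. In particular, such a decomposition is found whenever $\mathrm{dtw}(D)\leq k$.*

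*Proof.* We first compute a relaxed decomposition by dynamic programming over separators and components, in the manner of [2, 3]. We then remove its empty parts.

A *state* is a pair $(X,C)$, where $|X|\leq k$ and $C$ is a component of $D\setminus X$. The *good* states form the least set closed under the following rule. The state $(X,C)$ is good if there are a set $\Gamma\supseteq X$ of size at most $k+1$ and good states $(X_1,C_1),\dots,(X_r,C_r)$, with $r\geq0$, such that

- every $X_j$ is contained in $\Gamma$,
- the $C_j$ are pairwise disjoint subsets of $C$, and
- $C\setminus(C_1\cup\dots\cup C_r)\subseteq\Gamma$.

**a) $\mathrm{rdtw}(D)\leq k$ if, and only if, $(\emptyset,C)$ is good for every component $C$ of $D$.** Take a relaxed decomposition of width at most $k$. A node with a guard of size $k+1$ has the same bag as its parent and can be merged into it. So we may assume that all guards have size at most $k$. By (N1), each $S_t$ is a union of components of $D\setminus X_t$.

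We show, from the leaves upwards, that $(X_t,C)$ is good for each such component $C$. Let $s$ be a child of $t$ and let $C'\subseteq S_s$ be a component of $D\setminus X_s$. Then $C'$ is strongly connected and avoids $X_t$, so it lies in $C$ or is disjoint from $C$. Apply the rule with $\Gamma_t$ and all pairs $(X_s,C')$ with $C'\subseteq C$. The uncovered vertices of $C$ lie in $W_t$, as required. At the root this proves one direction.

Conversely, record for each good state the application of the rule that first produced it. Unfolding these from $(\emptyset,C)$ gives a tree in which a node for the state $(X,C')$ has guard $X$, territory $C'$ and a bag of size at most $k+1$. Combine the trees for the components of $D$ by making all their roots children of one of them. Since these roots have empty guards, no bag grows.

**b) Running time.** There are $n^{O(k)}$ states and sets $\Gamma$. For given $(X,C)$ and $\Gamma$, at most $k+1$ of the sets $C_j$ meet $\Gamma$. Their states come from at most $2^{k+1}(k+1)$ candidates, so we can try all $2^{O(k^2)}$ choices.

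Every other $C_j$ is a component of $D\setminus\Gamma$. Each component of $D\setminus\Gamma$ inside $C$ either lies in a chosen set or avoids all of them. It remains to check that each component $C'$ of the second kind has a good state $(X',C')$ with $X'\subseteq\Gamma$. So all good states can be computed in the stated time.

The unfolded trees have at most $n$ leaves in total, and no state repeats on a branch. They therefore have $n^{O(k)}$ nodes.

**c) Removing empty parts.** We treat the tree of each component separately and combine the results as in a). In such a tree all territories are non-empty and strongly connected.

We describe a recursive procedure whose input is a node $t$ and a set $Z\subsetneq S_t$ with $|Z|\leq1$. The set $Z$ holds a vertex that has already been used higher up. The procedure builds a tree with non-empty parts whose top node has territory $S_t\setminus Z$ and guard $X_t\cup Z$. Note that $S_t\setminus Z$ is $(X_t\cup Z)$-normal. We start at the root with $Z=\emptyset$.

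Let $t'$ be the lowest node with $S_{t'}=S_t$. Choose the part $W$ of the new node as follows.

1. If $W_{t'}\not\subseteq Z$, let $W=W_{t'}\setminus Z$.
2. If $W_{t'}=Z\neq\emptyset$, let $W$ consist of any one vertex of $S_t\setminus Z$.
3. If $W_{t'}=\emptyset$, then $t'$ has at least two children. By (N1), the guard of each child meets $S_{t'}$, and so meets the territory of another child. Consequently, at least two children have territories that meet $\Gamma_{t'}$. Choose one whose territory avoids $Z$, and let $W$ consist of one vertex of $\Gamma_{t'}$ in this territory.

For each child $s$ of $t'$, put $Z_s=(Z\cup W)\cap S_s$. In all three cases $|Z_s|\leq1$. If $Z_s\neq S_s$, attach the tree built from $(s,Z_s)$ to the new node.

The set $W$ is non-empty, and $S_t\setminus Z$ is the disjoint union of $W$ and the sets $S_s\setminus Z_s$. The new bag is contained in $X_t\cup\Gamma_{t'}\cup Z\cup W$. In each case at most one vertex of $Z\cup W$ lies outside $\Gamma_{t'}$. The bag therefore has size at most $k+(k+1)+1=2k+2$. □

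## 4 Limits of Approximation

The empty parts in Lemma 3.4 have room for one more vertex. Adding enough isolated vertices to $D_p$ therefore lowers its directed tree-width from at least $2p+1$ to at most $p+2$. In this section we add vertices for which the legs have to compete. This shows that Theorem 3.6 cannot be improved by more than an additive constant, unless P = NP.

We reduce from the NP-complete problem *Independent Set* [9]: given an undirected graph $G$ and a number $1\leq m\leq|V(G)|$, decide whether $G$ has $m$ pairwise non-adjacent vertices.

### 4.1 Digraphs of Fixed Width

**Theorem 4.1.** *For every fixed $k\geq4$, it is NP-hard to distinguish digraphs with $\mathrm{dtw}(D)\leq k$ from digraphs with $\mathrm{dtw}(D)\geq2k-3$. In particular, deciding whether $\mathrm{dtw}(D)\leq k$ is NP-complete.*

*Proof.* An arboreal decomposition has at most $|V(D)|$ nodes and can be checked in polynomial time, so the decision problem is in NP. Put $p=k-2$. Given $(G,m)$, we build a digraph $D$ with these properties:

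**(A)** If $G$ has an independent set of size $m$, then $\mathrm{dtw}(D)\leq p+2$.

**(B)** If $D$ has a relaxed decomposition of width at most $2p$ in which only the root may have an empty part, then $G$ has an independent set of size $m$.

**(C)** $D$ can be computed in polynomial time.

As $2p+1=2k-3>k$, this proves the theorem.

For $v\in V(G)$, let $I(v)$ consist of $v$ and its incident edges. Vertices $v,w$ are distinct and non-adjacent exactly if $I(v)\cap I(w)=\emptyset$. The construction has four steps.

- For each $f\in V(G)\cup E(G)$ take a set $F_f$ of $4p+1$ new vertices. Let $F$ be the union of these sets.
- Add $H=H(p,m,q)$, where $q=\max\{|F|+1,\;2(2p+1)(2|\Phi|+1)\}$ and $|\Phi|=p(mN+1)$.
- For each $v\in V(G)$ add a set $T_v$ of $\tau$ new vertices, with $\tau$ as in Lemma 3.4.
- Add all edges from gadget vertices to $F$. Whenever $f\in I(v)$, add all edges from $F_f$ to $T_v$.

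We verify the three properties in turn.

**(A)** Let $\{v_1,\dots,v_m\}$ be independent, and start from the decomposition of Lemma 3.4. Put one vertex of $T_{v_i}$ into each empty part of spine $i$. Make each vertex of $\bigcup_{f\in I(v_i)}F_f$ the part of a new leaf below the last node of spine $i$. By independence, no vertex is used twice. Make each remaining vertex outside $H$ the part of a new leaf below the root.

All new leaves get empty guards, which is allowed because their vertices lie on no cycle. Now no part is empty, and every bag has size at most $p+3$.

No edge enters $H$ from outside, so the territories on the side branches remain normal. Let $t$ be on spine $i$, and consider a walk in $D\setminus X_t$ with both ends in the enlarged territory $S_t$.

- If it ends in $H$, then it lies in $H$, and Lemma 3.4 applies.
- If it starts outside $H$, then it has at most two vertices.
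- Otherwise it follows $H$ to a gadget vertex, enters some $F_f$, and possibly takes one more step into $T_{v_i}$. Its portion in $H$ stays in $S_t$ by Lemma 3.4(2). Whether it ends in $F_f$ or in $T_{v_i}$, we have $f\in I(v_i)$, and so $F_f\subseteq S_t$.

Hence $S_t$ is $X_t$-normal, and the decomposition is arboreal.

**(B)** For each $i$, Lemma 3.5 gives $q>|F|$ nodes whose parts are non-empty and avoid $V(H)$. One of these nodes, say $s_i$, therefore has a part that meets $T_{v_i}$ for some $v_i\in V(G)$. Its territory meets $Q_i$ and avoids $Q_{i'}$ for all $i'\neq i$. It follows that $s_1,\dots,s_m$ are pairwise incomparable, so their territories are disjoint.

Let $f\in I(v_i)$. Every vertex of $F_f$ is the middle vertex of a path of length two from $S_{s_i}\cap Q_i$ to $S_{s_i}\cap T_{v_i}$. Normality gives
$$F_f\setminus X_{s_i}\subseteq S_{s_i}.$$
Suppose that $f\in I(v_i)\cap I(v_{i'})$ with $i\neq i'$. Guards have size at most $2p$ and $|F_f|=4p+1$, so some vertex of $F_f$ lies in neither $X_{s_i}$ nor $X_{s_{i'}}$. This vertex lies in both territories, a contradiction. Thus $v_1,\dots,v_m$ are distinct and pairwise non-adjacent.

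**(C)** The numbers $N$, $|\Phi|$, $|F|$, $q$ and $\tau$ are polynomial in $p$ and the size of $G$. □

**Corollary 4.2.** *Let $k\geq4$ be fixed. Unless P = NP, no polynomial-time algorithm finds an arboreal decomposition of width at most $2k-4$ for every digraph of directed tree-width at most $k$.*

*Proof.* Run such an algorithm up to its time bound and check its output. This distinguishes the two cases of Theorem 4.1. □

### 4.2 Strongly Connected Digraphs

The reduction places the instance of Independent Set on vertices that lie on no cycle. At the cost of one unit of width, this can be avoided.

**Theorem 4.3.** *For every fixed $k\geq5$, it is NP-hard to distinguish $\mathrm{dtw}(D)\leq k$ from $\mathrm{dtw}(D)\geq2k-4$, even for strongly connected digraphs $D$.*

*Proof.* Build $D$ as in Theorem 4.1, but with $p=k-3$. Obtain the strongly connected digraph $D^+$ by joining a new vertex $z$ to all other vertices by undirected edges.

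If $G$ has an independent set of size $m$, take the decomposition from (A) and add $z$ to the part of the root and to the guards of all other nodes. This gives $\mathrm{dtw}(D^+)\leq p+3=k$.

Now suppose that $D^+$ has an arboreal decomposition of width at most $2p+1=2k-5$, and let $z\in W_t$. By (N2), $X_t=V(D^+)\setminus S_t$. Keep only the subtree rooted at $t$, and give $t$ the part $W_t\cup X_t$ and the empty guard. This is again an arboreal decomposition of $D^+$, and no bag has grown.

By (N2), all non-root guards contain $z$, so every bag does. Deleting $z$ leaves a relaxed decomposition of $D$ of width at most $2p$ in which only the root may have an empty part. By (B), $G$ has an independent set of size $m$. □

## 5 Conclusion and Open Problems

We have shown that recognising directed tree-width at most $k$, in the sense of [7], is NP-complete for every fixed $k\geq4$. Assuming P ≠ NP, the least width that can be guaranteed in polynomial time on digraphs of width $k$ lies between $2k-3$ and $2k+1$. The exact additive constant is open, and our reduction does not cover $k=2$ or $k=3$. We also do not know whether the factor two can be reached by a fixed-parameter algorithm.

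On the structural side, the worst asymptotic ratio between directed tree-width and its relaxed version is exactly two. For the ratio between directed tree-width and the number of cops, Theorem 3.2 and [7] leave the range from two to three. Finally, our reduction uses walks that are not closed, and it would be interesting to determine the complexity for fixed width of the closed-walk variants discussed in [11].
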